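# Colour independence by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foda and Wheeler proved that partition functions of the $A_n$ vertex model, with the incoming colours fixed and the outgoing colours summed over, do not depend on the colours. We prove this for rational and trigonometric weights and all $n$ from one identity: a vertex is a linear combination of "sort up", "sort down" and "swap". The coloured and uncoloured partition functions then become the same sum, term by term. We also shorten the proof of their application, the factorization of degenerate $A_2$ scalar products.

## 1. The theorem and its known proofs

The colours are $0,1,\dots,n$, and $0$ is called white. A vertex sends the colours $(i,j)$ on its left and bottom edges to colours on its right and top edges by

$$
R\,|i,j\rangle=
\begin{cases}
p\,|i,j\rangle+(1-p)\,|j,i\rangle, & i<j,\\
q\,|i,j\rangle+(1-q)\,|j,i\rangle, & i>j,\\
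|i,i\rangle, & i=j.
\end{cases}
\tag{1}
$$

The complex numbers $p,q$ are arbitrary and may vary from vertex to vertex. The rational and trigonometric weights of [FW], at rapidity difference $t$, are respectively

$$
b_\pm=\frac{t}{t+1},\quad c_\pm=\frac1{t+1}
\qquad\text{and}\qquad
b_\pm=\frac{e^{\mp\gamma}\sinh t}{\sinh(t+\gamma)},\quad
c_\pm=\frac{e^{\pm t}\sinh\gamma}{\sinh(t+\gamma)}.
$$

Both satisfy $b_\pm+c_\pm=1$, so both are cases of (1), with $p=b_+$ and $q=b_-$.

A *lattice* on $K$ lines is a product $\mathcal R$ of operators (1), each acting on an ordered pair of factors of $(\mathbb C^{n+1})^{\otimes K}$. Every arrangement of oriented lines without directed cycles is a lattice: list its crossings in an order compatible with the flow.

Put $\bar\imath=\min(i,1)$, and apply the bar to words letter by letter. For an incoming word $\mathbf i\in\{0,\dots,n\}^K$ and a pattern $\eta\in\{0,1\}^K$, define

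$$
Z_n(\mathbf i,\eta)=\sum_{\mathbf j:\ \bar{\mathbf j}=\eta}\langle\mathbf j|\,\mathcal R\,|\mathbf i\rangle .
$$

Thus the exits marked $0$ are white, and the exits marked $1$ are summed over $1,\dots,n$.

**Theorem 1 (colour independence).** *For every lattice and all $n\ge1$, $\mathbf i$ and $\eta$,*

$$
Z_n(\mathbf i,\eta)=Z_1(\bar{\mathbf i},\eta).
$$

The main results of [FW] are two cases of this.

* *Domain wall partition function* [FW, Lemma 2]. Take an $N\times N$ grid. The rows enter with any nonzero colours and the columns enter white. Put $\eta=1$ exactly on the columns.
* *Scalar product and its restrictions* [FW, Lemma 3]. Take an $(N+m)\times L$ grid, with $0\le m\le N$. The lowest $N$ rows enter with any nonzero colours, and all other lines enter white. Put $\eta=1$ exactly on the top $m$ rows and the last $N-m$ columns.

**Known proofs.** Foda and Wheeler show that both sides satisfy the same degree bounds, symmetries, recursions and initial conditions. This uses the Yang–Baxter equation and interpolation, and is done separately for each boundary condition.

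The simplest proof we know in the literature is *colour merging*, due to Borodin and Wheeler [BW, §2.4]; see also [BGW, §4] and [AB, §4.3]. One checks case by case that summing the weights of a vertex over the outgoing colours in given classes yields the merged weight. One then carries these sums through the lattice by induction. A probabilistic relative is the *basic coupling*, which drives all boundary conditions with the same two coin tosses at each vertex [DH, §2].

**What is new.** The statements in this paper are known, and the contribution is in the proofs.

1. For Theorem 1, we rewrite the definition (1) as a single formula, (2) below. This replaces both the local summation lemma and the inductive resummation. No sum over colours is evaluated, and the result is an explicit expression in which $n$ does not appear. Colour merging is already short, so the saving in length is modest.
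2. For the factorization (Theorem 2), the saving is larger. We need no sum formula for scalar products and no asymptotics of Izergin's determinant, and one of the two limits follows from the other by symmetry.

The idea behind the first proof is the zero–one principle for sorting networks [Kn, §5.3.4]. Sorting maps are also used for exclusion processes [BBHM] and Hecke algebras [HT]. Formula (2) can be viewed as the basic coupling with one of its four outcomes eliminated, at the harmless price of a coefficient that may be negative.

## 2. Proof of Theorem 1

Write $i\wedge j=\min(i,j)$ and $i\vee j=\max(i,j)$. Then

$$
\boxed{\,R\,|i,j\rangle=p\,|i\wedge j,\ i\vee j\rangle+q\,|i\vee j,\ i\wedge j\rangle+(1-p-q)\,|j,i\rangle\,}
\tag{2}
$$

This is just (1): the last two kets coincide if $i<j$, the first and last coincide if $i>j$, and all three coincide if $i=j$.

Substitute (2) at every vertex and multiply out. A term is a choice $F$ of one of the three maps at each vertex. It sends $|\mathbf i\rangle$ to $w(F)\,|F(\mathbf i)\rangle$, where $w(F)$ is the product of the chosen coefficients and $F(\mathbf i)$ is the result of applying the chosen maps in order.

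The bar is nondecreasing, so it commutes with $\wedge$ and $\vee$. Hence $\overline{F(\mathbf i)}=F(\bar{\mathbf i})$, and

$$
Z_n(\mathbf i,\eta)=\sum_{F:\ F(\bar{\mathbf i})=\eta}w(F)=Z_1(\bar{\mathbf i},\eta).\qquad\blacksquare
$$

**Remarks.**

(a) The proof works unchanged for any nondecreasing map in place of the bar, which gives colour merging in general. A constant map gives [FW, Lemma 1].

(b) Three maps are needed in (2). A linear combination of two maps has at most three distinct nonzero matrix entries, whereas the trigonometric vertex generically has five.

(c) The rational $R$ is a symmetric matrix and is invariant under every permutation of the colours. In that case Theorem 1 therefore also holds with the exits fixed, the entrances summed over, and any colour in the role of white. This is the version used without proof in [FW, Lemma 7].

## 3. The application to $A_2$ scalar products

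Foda and Wheeler use colour independence to explain a factorization found by Wheeler [W1] and, when both sets of Bethe roots are infinite, by Caetano and Vieira (see [FW]). The proof in [W1] starts from Reshetikhin's sum formula, and a later one [W2] from multiple integrals. The proof in [FW] evaluates one factor through the Izergin–Korepin sum formula.

Steps 1 and 2 below streamline the lattice argument of [FW, §8]. They use the standard fact that a line at infinity acts as a symmetry generator (see, for example, [PRS]). Step 3 is a residue argument in the style of Korepin [Kor]. The determinant it produces is Kostov's [Kos] when $z$ is empty. Related lattices with general boundary vectors are treated in [BPS].

### 3.1. Notation

Each line now carries $\mathbb C^3$ and is named by its rapidity. Let $P$ exchange the states of two lines, and put

$$
R_{st}=1+\frac{P}{s-t},\qquad f(s,t)=1+\frac1{s-t}.
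$$

This $R_{st}$ is the rational vertex (1) multiplied by the scalar $f(s,t)$, so Theorem 1 applies to it. It acts on two equal colours as $f(s,t)$. It commutes with any change of basis made on all lines at once.

For families of lines $s=(s_1,s_2,\dots)$ and $t=(t_1,t_2,\dots)$, the symbols $f(s,t)$ and $R_{st}$ denote products over all pairs. In the block $R_{st}$, each $s$-line meets the $t$-lines in decreasing order of index, and each $t$-line meets the $s$-lines in increasing order. Operators act from right to left. We use three facts.

**(Y)** $R_{rs}R_{rt}R_{st}=R_{st}R_{rt}R_{rs}$. For single lines this is the Yang–Baxter equation, and for families it follows by repetition.

**(T)** $R_{st}^{\top}=R_{-t,-s}$, where $-s$ denotes the same lines with negated rapidities. This holds because each factor is symmetric and transposition reverses their order.

**(E)** Suppose that the lines of one family all enter a block in the state $|\alpha\rangle$, and that the lines of the other family leave it against covectors vanishing on $|\alpha\rangle$. Then the block may be erased.

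To see (E), take the line of the first family that the second family meets last. At its first crossing, the $P$-term pairs $|\alpha\rangle$ with one of those covectors and so vanishes. Erase that crossing, continue along the line, and then pass to the next line.

### 3.2. Statement

Let the families $x,b$ have $\ell$ lines each, let $u,v$ have $m$ lines each, and let $y,z$ have any sizes. A symbol such as $2_u$ means that every $u$-line is in state $2$. The $A_2$ scalar product is

$$
S(u,x,b,v\,|\,y,z)=\langle\mathrm{out}|\,R_{vb}\,(R_{zu}R_{zx}R_{zb}R_{zv})\,(R_{vy}R_{by}R_{xy}R_{uy})\,R_{ux}\,|\mathrm{in}\rangle,
\tag{3}
$$

where

$$
|\mathrm{in}\rangle=|2_u,1_x,0_b,1_v,0_y,2_z\rangle,\qquad
\langle\mathrm{out}|=\langle1_u,0_x,1_b,2_v,0_y,2_z| .
$$

This is the first lattice of [FW, §8.2], with $(u,x,b,v)=(x^{(2)},x^{(1)},b^{(1)},b^{(2)})$ and the $y$-columns numbered from right to left. The $A_1$ scalar product is

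$$
S_1(x,b\,|\,y)=\langle0_x,1_b,0_y|\,R_{by}R_{xy}\,|1_x,0_b,0_y\rangle .
$$

With $\Delta(u)=\prod_{i<j}(u_j-u_i)$, define

$$
D(u\,|\,x,z)=\frac1{\Delta(u)}\det\Big(u_i^{\,j-1}f(u_i,x)-(u_i+1)^{j-1}f(z,u_i)\Big)_{i,j=1}^m .
$$

Put $\langle\sigma|=\langle1|+\langle2|$ and $|\delta\rangle=|2\rangle-|1\rangle$, and define

$$
W(u\,|\,x,z)=\langle1_u,\sigma_x,2_z|\,R_{zu}R_{ux}\,|2_u,1_x,\delta_z\rangle .
$$

Only two colours occur in $W$, so it is an $A_1$ partition function.

Finally, $\operatorname{Lim}_v$ means multiplying by $v_1\cdots v_m/m!$ and letting all $v_j\to\infty$. The operation $\operatorname{Lim}_b$ is defined in the same way.

**Theorem 2.** *We have $W=D$ and, as rational functions of the remaining rapidities,*

$$
\operatorname{Lim}_v S=S_1(x,b\,|\,y)\;D(u\,|\,x,z),\tag{4}
$$

$$
\operatorname{Lim}_b S=S_1(-u,-v\,|-z)\;D(x\,|\,y,u),\tag{5}
$$

$$
\operatorname{Lim}_b S_1(x,b\,|\,y)=D(x\,|\,y,\varnothing).\tag{6}
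$$

No Bethe equations are assumed. By (6), sending both $b$ and $v$ to infinity, in either order, gives a product of two determinants $D$.

When only one family is sent to infinity and the other is on shell, one rewrites the factor $S_1$ by Slavnov's formula [Sl], exactly as in [FW]. That formula says that if the $b_i$ are distinct and

$$
f(b_i,y)=\prod_{j\ne i}\frac{b_i-b_j+1}{b_i-b_j-1}\qquad(1\le i\le\ell),
$$

then

$$
S_1(x,b\,|\,y)=\frac{1}{\Delta(x)\Delta(-b)}
\det\left(\frac{f(x_i,y)\prod_{k\ne j}(b_k-x_i+1)-\prod_{k\ne j}(b_k-x_i-1)}{b_j-x_i}\right)_{i,j=1}^{\ell}.
$$

Substituting it into (4) and (5) gives the two products of determinants in [FW, §8]. It is not used in the proof of Theorem 2.

### 3.3. Proof

**Step 1: the limit changes the boundary vectors.** Expand each crossing on a $v$-line into its identity term and its $P$-term. The line $v_j$ enters with colour $1$ and leaves with colour $2$, so it uses at least one $P$. Each $P$ costs $O(1/v_j)$, so only terms with exactly one $P$ on every $v$-line survive.

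Such a $P$ acts on the other line through the crossing as $e=|1\rangle\langle2|$. Its limiting coefficient is $+1$ at the exit of a $b$-line or $y$-line, and $-1$ at the entrance of a $z$-line. Since $e^2=0$, the $m$ insertions lie on distinct lines. After division by $m!$, we have a sum over $m$-element sets of these lines.

Sets of any other size would contribute zero. Indeed, without the $v$-lines, colour $2$ enters $m$ more times than it leaves, and each $e$ removes one $2$. We may therefore sum over all sets, which inserts $1\pm e$ on each of these lines. Now

$$
\langle1|(1+e)=\langle\sigma|,\qquad \langle0|(1+e)=\langle0|,\qquad(1-e)|2\rangle=|\delta\rangle,
$$

so

$$
\operatorname{Lim}_vS=\langle1_u,0_x,\sigma_b,0_y,2_z|\,R_{zu}R_{zx}R_{zb}\,R_{by}R_{xy}R_{uy}\,R_{ux}\,|2_u,1_x,0_b,0_y,\delta_z\rangle .
$$

**Step 2: factorization.** By (E), erase $R_{zb}$ because $\langle\sigma|\delta\rangle=0$, and then $R_{zx}$ because $\langle0|\delta\rangle=0$. Also erase $R_{uy}$: the $y$-lines enter it white, while $\langle1_u,2_z|R_{zu}$ involves only the colours $1$ and $2$.

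The $x$-lines leave $R_{ux}$ with colours $\mathbf i\in\{1,2\}^\ell$. For every such $\mathbf i$, Theorem 1 gives

$$
\langle0_x,\sigma_b,0_y|\,R_{by}R_{xy}\,|\mathbf i_x,0_b,0_y\rangle=S_1(x,b\,|\,y).
$$

Take out this common factor. The remaining sum over $\mathbf i$ is the covector $\langle\sigma_x|$, so

$$
\operatorname{Lim}_vS=S_1(x,b\,|\,y)\,W(u\,|\,x,z).
$$

**Step 3: $W=D$.** Linearity in the rows and Vandermonde's formula give

$$
D(u\,|\,x,z)=\sum_{I\sqcup J=\{1,\dots,m\}}(-1)^{|J|}\,f(u_I,x)\,f(z,u_J)\,f(u_J,u_I).
\tag{7}
$$

We check that both $G=D$ and $G=W$ have the following properties. Write $u'=u\setminus u_1$ and $x'=x\setminus x_\ell$.

*(i) $G$ is symmetric in $u$.* This is clear for $D$. For $W$, the crossing $R_{u_iu_{i+1}}$ multiplies both $|2_u\rangle$ and $\langle1_u|$ by $f(u_i,u_{i+1})$. Moving it through $R_{zu}R_{ux}$ by (Y) exchanges the two lines.

*(ii) As a function of $x_\ell$, $G$ has at most simple poles, located at the $u_i$, and tends to $G(u\,|\,x',z)$ at infinity.* This is immediate from (7) and from the definition of $W$.

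*(iii) The pole at $u_1$ is given by*

$$
\lim_{x_\ell\to u_1}(u_1-x_\ell)\,G(u\,|\,x,z)=f(u',u_1)\,f(u_1,x')\,G(u'\,|\,x',z).
$$

In (7), only terms with $1\in I$ contribute. Their other factors involving $u_1$ or $x_\ell$ become $f(u_1,x')\,f(u_{I\setminus1},u_1)\,f(u_J,u_1)$, as required.

In $W$, the limit replaces the crossing of $u_1$ and $x_\ell$, which is the first on both lines, by $P$. The line $x_\ell$ then carries colour $2$ and meets only colour $2$, which gives $f(u',u_1)$. The line $u_1$ carries colour $1$ and meets colour $1$ on each line of $x'$, which gives $f(u_1,x')$. It then crosses the $z$-lines at their exits, where every $P$-term vanishes because $\langle2|1\rangle=0$. What remains is $W(u'\,|\,x',z)$.

*(iv) $G(u\,|\,x,z)=(-1)^m\,G(-u\,|-z,-x)$.* In (7), exchange $I$ and $J$ and use $f(-s,-t)=f(t,s)$. For $W$, transpose using (T), and apply the rotation $|1\rangle\mapsto|2\rangle$, $|2\rangle\mapsto-|1\rangle$ on all lines. It sends $\sigma\mapsto\delta$ and $\delta\mapsto-\sigma$, and leaves one minus sign for each $u$-line.

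A rational function with simple poles is determined by its residues and its finite value at infinity. So (i)–(iii) and induction on $\ell$ show that $W=D$ holds for $(x,z)$ and all $u$, provided it holds for $(\varnothing,z)$ and all $u$.

It holds for $(\varnothing,\varnothing)$. Both sides are $1$ if $m=0$. If $m>0$, then $W=\langle1|2\rangle^m=0$, and the matrix in $D$ has a zero first column. Hence it holds for all $(x,\varnothing)$, then by (iv) for all $(\varnothing,z)$, and so for all $(x,z)$. This proves (4).

**Step 4: the other limits.** By (Y), the operator in (3) equals

$$
R_{ux}\,(R_{zx}R_{zu}R_{zv}R_{zb})\,(R_{by}R_{vy}R_{uy}R_{xy})\,R_{vb}.
$$

Transpose this using (T), and exchange the colours $0$ and $2$. The result has the form (3) again, and gives

$$
S(u,x,b,v\,|\,y,z)=S(-x,-u,-v,-b\,|-z,-y).
$$

By (4), therefore,

$$
\operatorname{Lim}_bS=(-1)^\ell\,S_1(-u,-v\,|-z)\,D(-x\,|-u,-y),
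$$

which is (5) by (iv).

Finally, apply Step 1 to the $b$-lines of $S_1$, with the colours $0,1$ in place of $1,2$. It deletes those lines and changes each $y$-exit to $\langle0|+\langle1|$. After renaming the colours, this is $W(x\,|\,y,\varnothing)=D(x\,|\,y,\varnothing)$, which proves (6). $\blacksquare$
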